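# Cut points in the one-dimensional inhomogeneous jellium: a short proof of clustering and analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ducatez's theorem that the one-dimensional jellium with a non-constant background has exponentially decaying correlations and an analytic free energy. One argument covers both the classical and the quantum model. It uses no cones, projective metrics or spectral gaps. In the quantum case it also removes the assumption that the background and the charges are nearly constant.

## 1. Introduction

### The model

Particles with charges $-q_1,\dots,-q_N$ sit at $-L<x_1<\dots<x_N<L$ in a background of density $\rho$. We assume

$$0<q\le q_s\le Q,\qquad 0<m\le\rho\le M,\qquad \int_{-L}^L\rho=\sum_s q_s. \tag{H}$$

The energy is

$$E(x)=-\tfrac12\sum_{s,s'}q_sq_{s'}|x_s-x_{s'}|+\sum_s q_s\int\rho(y)|x_s-y|\,dy-\tfrac12\iint\rho(y)\rho(y')|y-y'|\,dy\,dy'.$$

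The classical partition function is $\mathcal Z_N(\beta)=\int e^{-\beta E}\,dx$, integrated over the ordered sector. The quantum one is $\mathcal Z_N(\beta)=\operatorname{Tr}e^{-\beta H}$, where $H=-\frac12\Delta+E$ has Dirichlet conditions on the boundary of that sector. For equal charges this describes spinless fermions. In both models the free energy per particle is

$$f_N(\beta)=-\frac1{\beta N}\log\mathcal Z_N(\beta).$$

For $I\subset\{1,\dots,N\}$, let $\rho_I$ be the joint density of $(x_s)_{s\in I}$ in the Gibbs state. The truncated densities are defined recursively by $\rho_I=\sum_\pi\prod_{P\in\pi}\rho_P^T$, where $\pi$ runs over the partitions of $I$.

**Theorem.** *Assume* (H), *and let $K\subset(0,\infty)$ be compact. There are constants $\theta<1$, $\varepsilon>0$, $C$ and $(C_k)_{k\ge2}$, depending only on $q,Q,m,M,K$, such that the following holds in both models, for all $N$ and all $\beta\in K$.*

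**(a)** *Let $I=\{i_1<\dots<i_k\}$, $d=\min_l(i_{l+1}-i_l)-1$ and $D=\max_l(i_{l+1}-i_l)-1$. Then*

$$\Big\|\rho_I-\prod_{s\in I}\rho_{\{s\}}\Big\|_\infty\le C_k\theta^d,\qquad \|\rho_I^T\|_\infty\le C_k\theta^D.$$

**(b)** *The function $f_N$ extends holomorphically to the disc $|z-\beta|<\varepsilon$, and $|f_N|\le C$ there. Consequently $|f_N^{(k)}(\beta)|\le C\,k!\,\varepsilon^{-k}$ for all $k$, and every pointwise limit of a subsequence of $(f_N)$ on an interval is real analytic.*

### Previous results

For a constant background, the classical model was analysed by Baxter [2], Kunz [10] and Aizenman–Martin [1]. The quantum model was analysed by Brascamp–Lieb [4] and Jansen–Jung [8]. The main tool at general temperature is Perron–Frobenius theory for a single transfer operator.

For a non-constant background, the best result and the only proof I know are due to Ducatez [6]. His Theorems 4–6 give clustering, the derivative bounds and analyticity for the classical model under (H). His Theorems 9–11 give them for the quantum model when $\rho$ and the $q_s$ are sufficiently close to constants, depending on $\beta$.

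That proof uses the Birkhoff–Hopf theorem, rank-one approximation of operator products, and norms that linearise the Hilbert metric. It then constructs an invariant cone defined by six families of inequalities for the classical model. A different cone, built from the spectral gap of the homogeneous operator, handles the quantum model.

### What is new

The theorem above contains these six theorems, and its quantum part needs no smallness assumption. The proof has three steps.

1. Two independent samples split into neutral pieces at a common point, except with exponentially small probability. This follows from Markov's inequality and local resampling.
2. Exchanging the two samples to the right of that point gives (a).
3. Hadamard's three-circles theorem carries the resulting decay from real to complex $\beta$. An induction on scalar ratios then gives (b).

The last step requires no regularity in $\beta$ of a path-space transfer operator. The quantum argument of [6] asserts such regularity without proof.

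The ingredients have precedents. Decomposition at cut points goes back at least to Kesten [9]. The exchange of two samples is the disagreement argument of van den Berg [3]. Deducing the absence of zeros from correlation decay, by induction on ratios, follows the tradition of [5, 11].

The proof of the theorem uses no result of [6]. Its outside inputs are the Feynman–Kac formula, two basic facts about the Brownian bridge, and textbook complex analysis.

**Constants.** The letter $C$ may change from line to line. All constants are uniform in $N$, in the data satisfying (H), and in the inverse temperature over $[\frac12\min K,\,5\max K]$.

## 2. Independent loops conditioned to be ordered

Let $R(y)=\int_{-L}^y\rho$. Define $-L=c_0<c_1<\dots<c_N=L$ by $R(c_s)=q_1+\dots+q_s$. We call $(c_{s-1},c_s)$ *cell* $s$. Its length lies between $\delta:=q/M$ and $Q/m$. Let $\tilde x_s$ be the point that halves its background charge.

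By neutrality, the energy is the integral of the squared electric field:

$$E(x)=\int_{-L}^L\Big(R(y)-\sum_sq_s1_{\{x_s<y\}}\Big)^2dy .$$

On the ordered sector this gives $\partial_sE=2q_s(R(x_s)-R(\tilde x_s))$. We obtain the familiar decomposition

$$E(x)=E(\tilde x)+\sum_sV_s(x_s),\qquad qm(y-\tilde x_s)^2\le V_s(y)\le QM(y-\tilde x_s)^2, \tag{1}$$

where $V_s(y)=2q_s\int_{\tilde x_s}^y(R-R(\tilde x_s))$. At $x=\tilde x$ the field has modulus at most $Q/2$, so $0\le E(\tilde x)\le CN$.

A *loop* is a continuous function $\gamma:[0,\beta]\to\mathbb R$ with $\gamma(0)=\gamma(\beta)$. Inequalities between loops are meant at all times, and $\|\cdot\|$ is the supremum norm.

In the classical model, let $\mu$ be the unit mass at the zero loop. In the quantum model, let $\mu$ be $(2\pi\beta)^{-1/2}$ times the law of the Brownian bridge from $0$ to $0$ in time $\beta$. Define measures on loops by

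$$\nu_s^x(F)=\int F(x+\omega)\,1_{\{-L<x+\omega<L\}}\,e^{-\int_0^\beta V_s(x+\omega(t))\,dt}\,\mu(d\omega),\qquad \nu_s=\int\nu_s^x\,dx .$$

For $0\le i<j\le N$ put

$$\Omega_{ij}=\{c_i<\gamma_{i+1}<\dots<\gamma_j<c_j\},\qquad Z_{ij}=(\nu_{i+1}\otimes\dots\otimes\nu_j)(\Omega_{ij}),$$

and set $Z_{ii}=1$.

Classically, $Z_{ij}$ is the integral of $e^{-\beta\sum V_s}$ over $\{c_i<x_{i+1}<\dots<x_j<c_j\}$. In the quantum case, let $H_{ij}=-\frac12\Delta+\sum_{i<s\le j}V_s$ be the Dirichlet operator on this domain. The Feynman–Kac formula (see [12] and [8, Lemma 3.1]) states that the kernel of $e^{-\beta H_{ij}}$ at $(x,x)$ is $(\bigotimes_s\nu_s^{x_s})(\Omega_{ij})$, and that $\operatorname{Tr}e^{-\beta H_{ij}}=Z_{ij}$.

Thus in both models $\mathcal Z_N=e^{-\beta E(\tilde x)}Z_{0N}$. The positions are distributed as $(\gamma_s(0))_s$ under $\bigotimes_s\nu_s$ conditioned on $\Omega_{0N}$. We need only three properties of this representation.

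**(P1)** *There is $B$ such that each $\nu_s^x$ has mass at most $B$, and $\int e^{\|\gamma-c_s\|}\,d\nu_s\le B$.*

The first claim follows from $V_s\ge0$. For the second, put $w=\|\omega\|$ and $u=|x-\tilde x_s|$. By (1), the integrand is at most $\exp(u+w+Q/m-\beta qm(u-w)_+^2)$. Its integral over $x$ is at most $Ce^{2w}$. This has bounded $\mu$-integral, because the bridge satisfies $\mathbb P(w>y)\le2e^{-2y^2/\beta}$.

**(P2)** *For each integer $\ell\ge1$ there is $p_\ell\in(0,1]$ with the following property. If $U$ is an interval of length at least $\delta/\ell$ inside a cell $k$ with $|k-s|<\ell$, then $\nu_s(\gamma\text{ stays in }U)\ge p_\ell$.*

Indeed, $V_s\le QM(\ell Q/m)^2$ on $U$. Take $x$ in the middle third of $U$ and $\|\omega\|<\delta/(3\ell)$. The latter event has positive probability for the bridge, uniformly in $\beta$ by scaling.

**(P3)** *As a function of $\beta$, $Z_{ij}$ extends holomorphically to $\operatorname{Re}z>0$, and $|Z_{ij}(z)|\le Z_{ij}(t)$ whenever $\operatorname{Re}z\ge t>0$.*

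Indeed, $Z_{ij}$ is the Laplace transform of a positive measure on $[0,\infty)$. In the quantum case this measure counts the eigenvalues of $H_{ij}$.

From now on we take $B\ge\max(2,1/p_1)$.

## 3. Cuts

A *subsystem* consists of the loops $\gamma_{i+1},\dots,\gamma_j$ under $\bigotimes_s\nu_s$, conditioned to be ordered and to lie between two walls. The left wall is $c_i$ or $-L$, and the right wall is $c_j$ or $L$.

Write $\bar Z_{ij}$ for the partition function with walls $-L$ and $L$, and set $\bar Z_{ii}=1$. Every choice of walls gives a partition function between $Z_{ij}$ and $\bar Z_{ij}$.

An index $k$ with $i<k<j$ is a *cut* of a configuration if

$$\gamma_k<c_k<\gamma_{k+1}.$$

Given that $k$ is a cut, the two sides are independent subsystems with a wall at $c_k$. Together with (P1) and (P2), this gives

$$Z_{ik}Z_{kj}\le Z_{ij},\qquad B^{-(j-i)}\le Z_{ij}\le\bar Z_{ij}\le B^{j-i}. \tag{2}$$

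**Lemma 1.** *There is $\theta\in(0,1)$ such that two independent samples of any subsystem with $n$ particles have no common cut with probability at most $C\theta^n$.*

*Proof.* Call the samples $\gamma$ and $\gamma'$, and let $S=\sum_s(\|\gamma_s-c_s\|+\|\gamma'_s-c_s\|)$. By (P1) and (2), $\mathbb Ee^S\le B^{4n}$. With $A=1+4\log B$, Markov's inequality gives

$$\mathbb P(S>An)\le e^{-n}.$$

Fix $\ell$ so large that $\delta\ell(\ell-1)/2\ge4A(\ell+1)$. Choose $\lfloor n/(2\ell+2)\rfloor$ disjoint blocks of labels of the form $\{k-\ell,\dots,k+\ell+1\}$. Each block has two end particles and $2\ell$ inner particles. Call a block *roomy* if

$$\gamma_{k-\ell}<c_{k-1}\quad\text{and}\quad c_{k+1}<\gamma_{k+\ell+1},$$

and the same holds for $\gamma'$.

*Many blocks are roomy.* Suppose $\gamma_{k-\ell}(t)\ge c_{k-1}$ for some $t$. The ordering forces $\gamma_s(t)-c_s\ge(k-1-s)\delta$ for $k-\ell\le s\le k-1$. Likewise, $\gamma_{k+\ell+1}(t)\le c_{k+1}$ forces $c_s-\gamma_s(t)\ge(s-k-1)\delta$ for $k+1\le s\le k+\ell$.

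A block that is not roomy therefore contributes at least $\delta\ell(\ell-1)/2\ge4A(\ell+1)$ to $S$. If $S\le An$, there are at most $n/(4\ell+4)$ such blocks, so at least $n/(4\ell+4)-1$ blocks are roomy.

*Each roomy block has a fixed chance of a common cut.* Condition on all non-inner particles of both samples. This determines which blocks are roomy. It also makes the groups of inner particles independent across blocks and samples. Each group has the law $\bigotimes\nu_s$ conditioned to be ordered between its two end particles, with normalising constant at most $B^{2\ell}$.

In a roomy block, divide each of the cells $k$ and $k+1$ into $\ell$ equal open intervals. If the $2\ell$ inner particles stay in these $2\ell$ intervals, in order, then the configuration is allowed and $k$ is a cut. By (P2), $k$ is a common cut with conditional probability at least $p=(p_\ell/B)^{4\ell}$.

The probability of no common cut is therefore at most $e^{-n}+(1-p)^{n/(4\ell+4)-1}$. ∎

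**Lemma 2.** $\bar Z_{ij}\le CZ_{ij}$.

*Proof.* By Lemma 1, a single sample of an $n$-particle subsystem has no cut with probability at most $C\theta^n$.

Take the subsystem $(i,j)$ with walls $\pm L$. Conditioning on a cut at $k$ shows that $k$ is the first cut with probability at most $C\theta^{k-i}$, and the last cut with probability at most $C\theta^{j-k}$. Summing these geometric bounds gives a fixed $h$ with the following property. If $j-i>2h$, then with probability at least $\frac12$ there are cuts $k\le i+h$ and $l\ge j-h$. By (2),

$$\tfrac12\bar Z_{ij}\le\sum_{k=i+1}^{i+h}\ \sum_{l=j-h}^{j-1}\bar Z_{ik}Z_{kl}\bar Z_{lj}\le B^{4h}\sum_{k,l}Z_{ik}Z_{kl}Z_{lj}\le h^2B^{4h}Z_{ij}.$$

If $j-i\le2h$, the claim follows directly from (2). ∎

## 4. Decay of correlations

Fix $i<j$. For $i<s\le j$, let $\lambda_s$ be any positive measure on loops of mass at most $B$. For a set $I$ of these labels, define

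$$\nu^I=\bigotimes_{s\in I}\lambda_s\otimes\bigotimes_{s\notin I}\nu_s,\qquad W_I=\frac{\nu^I(\Omega_{ij})}{Z_{ij}}.$$

**Lemma 3.** *Let $I$ and $J$ be nonempty. Then $W_I\le C^{|I|}$. If $g:=\min J-\max I-1\ge0$, then*

$$|W_{I\cup J}-W_IW_J|\le C^{|I|+|J|}\theta^g.$$

*Proof.* Deleting $I$ leaves at most $|I|+1$ runs of consecutive labels. Let $\Pi_I$ be the product of the $\bar Z$'s of these runs. Lemma 2 and (2), with $Z_{s-1,s}\ge1/B$ for $s\in I$, give

$$\Pi_I\le C^{|I|}Z_{ij}. \tag{3}$$

Dropping the constraints that involve labels of $I$ gives $\nu^I(\Omega_{ij})\le B^{|I|}\Pi_I$. This proves the first bound.

The numbers $Z_{ij}^2W_{I\cup J}$ and $Z_{ij}^2W_IW_J$ are the masses of $\Omega_{ij}\times\Omega_{ij}$ under $\nu^{I\cup J}\otimes\nu^\emptyset$ and $\nu^I\otimes\nu^J$, respectively.

Put $a=\max I$. For $a<k<a+g$, consider the set of pairs whose first common cut in this range is $k$. Exchange $\gamma_s$ and $\gamma_s'$ for all $s>k$. Because $k$ is a common cut, this is a bijection of that set onto itself. It carries the first product measure to the second. So the set has the same mass under both measures, and it cancels in the difference.

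There remain the pairs in which the run $a+1,\dots,a+g$ has no common cut. Drop the constraints involving $I\cup J$, and apply Lemma 1 to this run with walls $\pm L$. Under either measure, the remaining mass is at most $B^{|I|+|J|}\,C\theta^g\,\Pi_{I\cup J}^2$. Now use (3). ∎

**Proof of Theorem (a).** Take $(i,j)=(0,N)$ and $\lambda_s=\nu_s^{x_s}$, so that $W_I=\rho_I(x)$. Splitting off one label at a time with Lemma 3 gives the first estimate.

For the second, Lemma 3 and the defining recursion show that $|\rho_P^T|\le C_k$ for all nonempty $P\subset I$. Split $I=I_-\cup I_+$ at its largest gap, and say that a set *straddles* if it meets both halves. For a straddling $P\subset I$,

$$\rho_P-\rho_{P\cap I_-}\,\rho_{P\cap I_+}=\rho_P^T+\sum_\pi\prod_{P'\in\pi}\rho_{P'}^T,$$

where $\pi$ runs over the partitions of $P$ into at least two parts, at least one of which straddles. The left side is $O(\theta^D)$ by Lemma 3. Induction on $|P|$ gives $|\rho_P^T|\le C_k\theta^D$. ∎

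## 5. Analyticity

**Proof of Theorem (b).** Fix $\beta\in K$. Define

$$r_{ij}=\frac{Z_{ij}}{Z_{i,j-1}}\quad(j-i\ge1),\qquad G_{ij}=Z_{ij}Z_{i+1,j-1}-Z_{i,j-1}Z_{i+1,j}\quad(j-i\ge2).$$

Wherever the denominators are nonzero,

$$r_{ij}-r_{i+1,j}=\frac{G_{ij}}{Z_{i,j-1}Z_{i+1,j-1}}. \tag{4}$$

By (2), $r_{ij}(\beta)\ge1/B$. Write $n=j-i$.

*Step 1: $G_{ij}$ is small on a real segment.* For $n\ge4$, apply Lemma 3 with $I=\{i+1,i+2\}$ and $J=\{j-1,j\}$. For $k=i+1$ and $k=j-1$, let $\lambda_k$ be $\nu_k$ restricted to $\{\gamma<c_k\}$, and let $\lambda_{k+1}$ be $\nu_{k+1}$ restricted to $\{\gamma>c_k\}$. These choices impose cuts at $i+1$ and $j-1$, so

$$W_{I\cup J}-W_IW_J=\frac{Z_{i,i+1}Z_{j-1,j}\,G_{ij}}{Z_{ij}^2}.$$

By (2) and (P3), it follows that

$$|G_{ij}(t)|\le C\theta^nZ_{ij}(t)^2\le C\theta^nZ_{ij}(\beta)^2\qquad(\beta\le t\le5\beta).$$

For $n=2,3$ this is immediate from (2) and (P3).

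*Step 2: $G_{ij}$ is small on a complex disc.* The map $z(w)=\beta(3+w+1/w)$ sends the unit circle onto $[\beta,5\beta]$. It sends the annulus $1\le|w|\le2$ into $\operatorname{Re}z\ge\beta/2$. So

$$F(w)=G_{ij}(z(w))/Z_{ij}(\beta)^2$$

is holomorphic near this annulus. We have $|F|\le C\theta^n$ on $|w|=1$ by Step 1, and $|F|\le2B^{4n}$ on $|w|=2$ by (P3) and (2).

Hadamard's three-circles theorem says that $\log\max_{|w|=r}|F|$ is convex in $\log r$. Hence

$$|F(w)|\le C(\theta^{1-\alpha}B^{4\alpha})^n\qquad(1\le|w|\le2^\alpha,\ 0<\alpha<1).$$

Fix $\alpha$ so small that $\theta_1:=\theta^{1-\alpha}B^{4\alpha}<1$. The image of $1\le|w|\le2^\alpha$ is a filled ellipse with foci $\beta$ and $5\beta$. It therefore contains a disc $|z-\beta|<\varepsilon_0$, where $\varepsilon_0\le\beta/2$ is uniform over $K$.

Dropping constraints gives $Z_{ij}\le B\bar Z_{i,j-1}$ and $Z_{ij}\le B^2\bar Z_{i+1,j-1}$. With Lemma 2, we obtain a constant $C_*$ such that

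$$|G_{ij}(z)|\le C_*\theta_1^{\,n}\,Z_{i,j-1}(\beta)Z_{i+1,j-1}(\beta)\qquad(|z-\beta|<\varepsilon_0). \tag{5}$$

*Step 3: there are no zeros.* Choose $\eta\in(0,\frac12)$ with $\tau:=\theta_1/(1-\eta)^2<1$. Then choose $h\ge1$ with $C_*\sum_{n>h}\tau^n\le\eta/(3B)$.

For $j-i\le h$, the functions $Z_{ij}$ are bounded by $B^h$ on $|z-\beta|\le\beta/2$, and they are at least $B^{-h}$ at $\beta$. By Cauchy's estimate, there is a uniform $\varepsilon\in(0,\varepsilon_0]$ such that on $|z-\beta|<\varepsilon$ they do not vanish and

$$|r_{ij}(z)-r_{ij}(\beta)|\le\eta/(3B)\qquad(1\le j-i\le h). \tag{6}$$

We claim that on this disc, for all $i<j$, the ratio $r_{ij}(z)$ is defined and

$$|r_{ij}(z)/r_{ij}(\beta)-1|\le\eta. \tag{7}$$

We use induction on $n=j-i$. For $n\le h$, (7) follows from (6). Let $n>h$. Since $Z_{ab}=\prod_{k=a+1}^br_{ak}$, the induction hypothesis gives

$$|Z_{ab}(z)|\ge(1-\eta)^{b-a}Z_{ab}(\beta)>0\qquad(0\le b-a<n).$$

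By (4) and (5), $|r_{aj}(z)-r_{a+1,j}(z)|\le C_*\tau^{j-a}$ for $i\le a<j-h$. Summing over $a$ gives

$$|r_{ij}(z)-r_{j-h,j}(z)|\le\eta/(3B).$$

Use this at $z$ and at $\beta$, and use (6) for $r_{j-h,j}$. The result is $|r_{ij}(z)-r_{ij}(\beta)|\le\eta/B$, which implies (7).

By (7), the function

$$\log Z_{0N}(\beta)+\sum_{j=1}^N\operatorname{Log}\frac{r_{0j}(z)}{r_{0j}(\beta)}$$

is a holomorphic logarithm of $Z_{0N}(z)$ on the disc, of modulus at most $CN$. Therefore

$$f_N(z)=\frac{E(\tilde x)}N-\frac{\log Z_{0N}(z)}{Nz}$$

is holomorphic and bounded by $C$ there. Cauchy's estimates give the bounds on the derivatives. By Montel's theorem, every pointwise subsequential limit is locally the restriction of a holomorphic function. ∎

This completes the proof of the theorem.

## 6. Two consequences

Ducatez also states the existence of the limit for periodic and ergodic backgrounds [6, Corollaries 7 and 12]. He gives a central limit theorem under abstract cone hypotheses as well [6, Theorem 25]. Here are precise versions for the jellium, valid in both models.

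**Corollary 1.** *Take an infinite sequence of charges and a background on $[0,\infty)$ obeying the bounds in* (H). *Let $f_N$ be the free energy of the first $N$ cells. Suppose that one of the following holds.*

1. *The cells, with the backgrounds they carry, form a periodic or stationary random sequence up to translation.*
2. *All charges equal $q$, and $\rho$ is periodic or is a measurable stationary process.*

*Then $f_N$ converges on $(0,\infty)$, almost surely in the random cases, to a real analytic function. The limit is deterministic if the sequence of cells is ergodic.*

*Proof.* At real $\beta$ we have $1/B\le r_{ij}\le C$. By (4) and (5), $|\log r_{0j}-\log r_{j-h,j}|\le C\theta_1^h$ for all $j>h\ge1$. Hence

$$\Big|f_N(\beta)-\frac1N\sum_{h<j\le N}\Phi_h(j)\Big|\le C\theta_1^h+\frac{Ch}N,\qquad \Phi_h(j)=e_j-\beta^{-1}\log r_{j-h,j},$$

where $e_j$ is the contribution of cell $j$ to $E(\tilde x)$. It suffices to show that these averages converge for each $h$.

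The quantity $\Phi_h(j)$ is a bounded, translation-invariant function of $h$ consecutive cells. In case 1, periodicity or Birkhoff's ergodic theorem gives convergence.

In case 2 with periodic $\rho$, $\Phi_h(j)$ is a periodic function of the cumulative charge $jq$. This function is continuous by dominated convergence, so its averages along an arithmetic progression converge.

In case 2 with stationary $\rho$, pass to the equivalent law with density proportional to $\rho(0)$. Let $\Psi(y)$ be a bounded function of the background seen from $y$. Then

$$\mathbb E[\rho(0)\Psi(0)]=\frac1T\,\mathbb E\int_0^T\Psi(y)\rho(y)\,dy.$$

Advancing the viewpoint by charge $q$ preserves $\rho(y)\,dy$, so it changes the right side by $O(1/T)$. Letting $T\to\infty$ shows that the cells are stationary under the new law, and case 1 applies.

We obtain convergence for all rational $\beta$ simultaneously. Theorem (b) extends it to all $\beta$ and gives analyticity. ∎

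**Corollary 2.** *Let $\varphi_s:[-L,L]\to[0,1]$ be measurable, and let $X=\sum_s\varphi_s(x_s)$ have variance $\sigma^2>0$. The Kolmogorov distance between $(X-\mathbb EX)/\sigma$ and a standard Gaussian is at most $CN/\sigma^3$. In particular, it is $O(N^{-1/2})$ when $\sigma^2$ is of order $N$.*

*Proof.* Fix $\beta$ and replace $\nu_s$ by $e^{-(t-1)\varphi_s(\gamma(0))}\nu_s$. Properties (P1) and (P2) hold uniformly for $t\in[\frac12,5]$, and (P3) holds in the variable $t$. Section 5, applied at $t=1$, shows that $\log\mathbb Ee^{zX}$ is holomorphic and $O(N)$ on a fixed disc about $0$.

Thus $\sigma^2\le CN$. For a small constant $c>0$, the characteristic function of $(X-\mathbb EX)/\sigma$ satisfies

$$\chi(u)=\exp\big(-u^2/2+O(N|u|^3/\sigma^3)\big)\qquad(|u|\le T:=c\sigma^3/N).$$

On this range, $|\chi(u)-e^{-u^2/2}|\le CN\sigma^{-3}|u|^3e^{-u^2/4}$. Esseen's inequality [7, §XVI.3] bounds the Kolmogorov distance by

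$$C\int_{-T}^T\frac{|\chi(u)-e^{-u^2/2}|}{|u|}\,du+\frac CT\le \frac{CN}{\sigma^3}.\qquad∎$$
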